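\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}\newcommand{\sU}{\mathsf U}
\newcommand{\lv}[1]{\langle #1\rangle}

\title[A short proof of BMR freeness for $G_4,\dots,G_{15}$]{A short proof of the BMR freeness conjecture for the tetrahedral and octahedral families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof that the generic Hecke algebras of the complex reflection groups $G_4,\dots,G_{15}$ are free of the expected rank. A single calculation covers all twelve groups. We also recover Chavli's explicit bases for eleven of them. We show that the set she gives for $G_9$ does not span, and we correct it.
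\end{abstract}

\maketitle

\section{Introduction}

In 1998, M.~Brou\'e, G.~Malle and R.~Rouquier attached to every complex reflection group $W$ a deformation $H_W$ of its group algebra, and conjectured that it is free of rank $|W|$ over its ring of parameters \cite{bmr}. This \emph{BMR freeness conjecture} underlies much of the representation theory of these algebras. It is now a theorem, obtained by going through the Shephard--Todd classification; see \cite[\S2.2]{ccpp} for its history.

The exceptional groups of rank 2 form three families, of which the first two are the tetrahedral family $G_4,\dots,G_7$ and the octahedral family $G_8,\dots,G_{15}$. P.~Etingof and E.~Rains showed that their Hecke algebras are finitely generated modules \cite{er}. E.~Chavli treated the conjecture for these twelve groups in \cite{chavli}. For each group she writes down a submodule $U_W$ spanned by $|W|$ braids, and argues by a separate, often very long, calculation that $H_W=U_W$. The later proofs rely on a computer: S.~Tsuchioka uses rewriting systems \cite{tsu}, while \cite{cp} and \cite{ccpp} use coset tables.

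The goal of this paper is a short proof by hand. After adjoining a root of a central element, each of the twelve algebras is generated by three elements with central product, satisfying equations of degrees $2$, $3$ and $m\in\{3,4\}$. We show that any such algebra is spanned by $144$ or $576$ words, respectively. These words are symmetric under inversion of the generators, so that a few identities suffice. Freeness for all twelve groups follows at once (Theorem~\ref{free}). The equalities $H_W=U_W$ (Theorem~\ref{main}) are deduced from the same identities in the appendix, which is not needed for freeness.

On one point our statement has to differ from that of \cite{chavli}. For $G_9$, the module written there is a proper submodule of $H_W$ (Proposition~\ref{false}), and we replace one of its three summands. The other eleven modules are exactly those of \cite{chavli}.

Several ingredients come from earlier work. The relation between $H_W$ and a specialization of the Hecke algebra of the maximal group of its family is due to G.~Malle \cite{malle}; it is also the basis of \cite{er}. Spanning by powers of a central element times products of cyclic subalgebras is the approach of \cite{chavli}, and the symmetry inverting the generators is used by I.~Marin in \cite{cubic}. The closest precedent for our strategy is \cite{cp}, where coset representatives chosen for $G_6$ and $G_9$ are lifted to $G_7$ and $G_{11}$ and restricted to some of the subgroups, before being checked by computer.

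\section{Preliminaries}

\subsection{Generic Hecke algebras}
Let $W$ be one of $G_4,\dots,G_{15}$. Its braid group has generators $a,b$ or $a,b,c$, subject to the relations in Table~\ref{t1} (see \cite{bmr}; the generators are called $s,t,u$ in \cite{chavli}). The element $z_W$ is central. Throughout,
\[
(m,n)=(3,12)\ \text{ for the tetrahedral family},\qquad (m,n)=(4,24)\ \text{ for the octahedral family},
\]
and $d=n^2/|W|$.

\begin{table}[h]
\caption{Presentations}\label{t1}
\begin{tabular}{|c|c|c|c|c|}
\hline
$W$&orders&braid relations&$z_W$&$d$\\ \hline
$G_4,G_8$&$m,m$&$aba=bab$&$(ab)^3$&6\\
$G_5,G_{10}$&$3,m$&$(ab)^2=(ba)^2$&$(ab)^2$&2\\
$G_6,G_9$&$2,m$&$(ab)^3=(ba)^3$&$(ab)^3$&3\\
$G_7,G_{11}$&$2,3,m$&$abc=bca=cab$&$abc$&1\\
$G_{12}$&$2,2,2$&$abca=bcab=cabc$&$(abc)^4$&12\\
$G_{13}$&$2,2,2$&$bcab=cabc,\ abcab=cabca$&$(abc)^3$&6\\
$G_{14}$&$2,3$&$(ab)^4=(ba)^4$&$(ab)^4$&4\\
$G_{15}$&$2,2,3$&$abc=bca,\ cabcb=abcbc$&$abcbc$&2\\ \hline
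\end{tabular}
\end{table}

To a generator $g$ whose order in $W$ is $r$ we attach indeterminates $v_{g,1},\dots,v_{g,r}$, the same ones for conjugate generators. Let $R=\mathbb Z[v_{g,i}^{\pm1}]$. The \emph{generic Hecke algebra} $H_W$ is the quotient of the group algebra of the braid group over $R$ by the relations $\prod_i(g-v_{g,i})=0$. Apart from the presentations, we use only the following result (\cite[Theorem 4.24]{bmr}, or \cite[Proposition 2.4(1)]{marin}).

\begin{prop}\label{span}
If $|W|$ elements span the $R$-module $H_W$, then they form a basis of it.
\end{prop}

\subsection{Triples}
An \emph{$m$-triple} in an $R$-algebra $\Lambda$ is a triple $(s,t,u)$ of generators of $\Lambda$ such that
\begin{itemize}
\item $z:=stu$ is central;
\item $s,t,u$ are roots of monic polynomials over $R$ with invertible constant terms, of degrees $2,3,m$ respectively.
\end{itemize}
We write $\sS,\sT,\sU$ for the subalgebras generated by $s,t,u$, and we put
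\[
K=\sU\sS\sU,\qquad L=K\sS\sU,\qquad M=L\sS\sU,\qquad e=su^2s,\qquad f=su^2su^2s.
\]
For an $R$-submodule $X$ we put $X[k]=z^kX$ and $X[i,j]=\sum_{k=i}^jz^kX$. We write $v\sim w \pmod X$ if $v\in R^\times w+X$.

Two rules are used without comment. First, any $m$ consecutive powers of $u$ span $\sU$, and $u^j\sim u^{j+m}$ modulo the powers in between; likewise for $t$. Second, $s^{-1}\sim s\pmod R$, so inverting one letter $s$ in a word produces as error term the word with that letter deleted.

The \emph{mirror} of $(s,t,u)$ is $(us^{-1}u^{-1},t^{-1},u^{-1})$. It is again an $m$-triple, with product $z^{-1}$ and with the same $\sT,\sU,K,L,M$. It turns a word $w$ in $s,u$ into $u\bar wu^{-1}$, where $\bar w$ is obtained by inverting each letter. Thus every statement proved for all triples has a mirror image. For instance, $L\subset K[i,j]$ gives $L\subset K[-j,-i]$.

\section{The BMR freeness conjecture for the first two families}

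\subsection{A spanning set for triples}
Let $(s,t,u)$ be an $m$-triple in $\Lambda$.

\begin{lem}\label{ids}
We have
\begin{align}
sus&\sim z^3u^{-1}s^{-1}u^{-1} &&\pmod{Rzs+Rz^2u^{-1}},\label{sus}\\
usu&\sim z^3s^{-1}u^{-1}s^{-1} &&\pmod{Rzu+Rz^2s^{-1}},\label{usu}\\
ueu&\sim z^6\bar e &&\pmod{K[1,5]},\label{e}\\
f&\sim z^9u^{-1}s^{-1}u^{-3}s^{-1}u^{-1}&&\pmod{K[1,8]+L[1,5]}.\label{f}
\end{align}
\end{lem}

\begin{proof}
Since $us=zt^{-1}$, the equation for $t$ gives $usus\sim z^3s^{-1}u^{-1}\pmod{Rzus+Rz^2}$. This proves \eqref{sus} and \eqref{usu}. From \eqref{sus} and its mirror image we get
\begin{equation}\label{one}
\sS u\sS\subset K[0,3],\qquad \sS u^{-1}\sS\subset K[-3,0].
\end{equation}
Next,
\[
ueu=(usu)usu\sim z^3s^{-1}u^{-1}s^{-1}usu\sim z^3s^{-1}u^{-1}(sus)u\sim z^6\bar e .
\]
The error terms are $zu^2su$ and $z^2s^{-1}usu$, then $z^3u$, then $z^4s^{-1}u^{-1}su$ and $z^5s^{-1}u^{-1}$. They lie in $K[1,5]$ by \eqref{one}. Finally,
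\[
f=(eu)us\sim z^6u^{-1}s^{-1}u^{-2}s^{-1}us\sim z^6u^{-1}s^{-1}u^{-2}(sus)\sim z^9u^{-1}s^{-1}u^{-3}s^{-1}u^{-1}.
\]
The errors of the three steps lie in $L[1,5]$, in $K[3,6]$, and in $z^7\sU\bar e+K[7,8]$. By \eqref{e}, $z^7\bar e\in L[1]+K[2,6]$.
\end{proof}

\begin{lem}\label{incl}
If $m=3$, then $L\subset K[-3,3]$ and $L\subset K[0,9]$. If $m=4$, then
\begin{gather}
L\subset K[-3,3]+\sU e\sU\subset K[-3,5]+L[6],\label{Le}\\
M\subset L[-3,9],\label{M}\\
su^3s\sim z^{18}u^{-2}s^{-1}u^{-3}s^{-1}u^{-2}\pmod{K[1,17]+L[4,14]},\label{master}\\
L\subset K[0,17]+L[4,18].\label{up}
\end{gather}
\end{lem}

\begin{proof}
Let $m=3$. Spanning the middle factor $\sU$ of $L$ by $u^{-1},1,u$, we get $L\subset K[-3,3]$ from \eqref{one}. Spanning it by $1,u,u^2$, we get $L\subset K[0,5]+L[6]\subset K[0,9]$ from \eqref{e}.

Let $m=4$, and span $\sU$ by $u^{-1},1,u,u^2$. Then \eqref{one} and \eqref{e} give \eqref{Le}. By \eqref{one}, $\sS u^i\sS u^j\sS\subset L[-3,3]$ as soon as $|i|\le1$ or $|j|\le1$. Hence $M\subset L[-3,3]+\sU f\sU$, which with \eqref{f} gives \eqref{M}. For the same reason $\bar f\sim f\pmod{L[-3,3]}$. Using the mirror image of \eqref{f}, then this congruence, and then \eqref{f}, we obtain
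\[
su^3s\sim z^9u^{-1}\bar fu^{-1}\sim z^9u^{-1}fu^{-1}\sim z^{18}u^{-2}s^{-1}u^{-3}s^{-1}u^{-2},
\]
with errors in $K[1,8]+L[4,8]$, in $L[6,12]$, and in $K[10,17]+L[10,14]$. This is \eqref{master}. For \eqref{up}, span $\sU$ by $1,u,u^2,u^3$ and apply \eqref{one}, \eqref{e} and \eqref{master}.
\end{proof}

\begin{prop}\label{ball}
We have $\Lambda=K[0,11]$ if $m=3$, and $\Lambda=K[0,23]+(\sU e\sU)[9,14]$ if $m=4$. In particular, $\Lambda$ is spanned by $n^2$ words in $z,s,u$.
\end{prop}

\begin{proof}
Let $N$ be the right-hand side. For $m=4$ it equals $K[0,23]+L[9,14]$, by \eqref{Le}. So $N$ is unchanged if we pass to the mirror triple and multiply by $z^{n-1}$.

We claim that $L[0,n-1]\subset N$. By this symmetry it suffices to treat $L[k]$ for $k<n/2$. For $m=3$, the first inclusion of Lemma~\ref{incl} covers $3\le k\le5$ and the second covers $0\le k\le2$. For $m=4$, \eqref{Le} gives $L[3,8]\subset N$, hence $L[3,20]\subset N$ by symmetry, and then \eqref{up} gives $L[0,2]\subset N$.

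For $m=4$ we also get $M[9,14]\subset L[6,23]\subset N$ from \eqref{M}. In both cases it follows that $N\sS\subset N$, and clearly $N\sU\subset N$. So $N\supset\Lambda_0[0,2]$, where $\Lambda_0$ is the subalgebra generated by $s$ and $u$. The cubic equation for $t=z(us)^{-1}$ shows that $z^3\in\Lambda_0[0,2]$. Thus $\Lambda_0[0,2]$ is a subalgebra containing $s,t,u$, and $N=\Lambda$.

Finally, $K=\sU+\sU s\sU$ is spanned by $m+m^2$ words. The count is $12\cdot12=12^2$ for $m=3$, and $24\cdot20+6\cdot16=24^2$ for $m=4$.
\end{proof}

Since $z$ is invertible, all the intervals in the proposition may be shifted by a common integer.

\subsection{The connection with the algebra $H_W$}
Adjoin to $H_W$ a central element $z$ with $z^d=z_W$. We obtain a $\mathbb Z/d$-graded algebra
\[
\Lambda_W=H_W\oplus zH_W\oplus\dots\oplus z^{d-1}H_W .
\]
Table~\ref{t2} defines homogeneous elements $s,t,u$ of $\Lambda_W$ with $stu=z$.

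\begin{table}[h]
\caption{The triple attached to $W$}\label{t2}
\begin{tabular}{|c|c|c|c|l|}
\hline
$W$&$s$&$t$&$u$&relations\\ \hline
$G_4,G_8$&$z^3(aba)^{-1}$&$z^{-2}ab$&$a$&$s^2=t^3=1,\ b=sus$\\
$G_5,G_{10}$&$z(ab)^{-1}$&$a$&$b$&$s^2=1$\\
$G_6,G_9$&$a$&$z(ba)^{-1}$&$b$&$t^3=1$\\
$G_7,G_{11}$&$a$&$b$&$c$&\\
$G_{12}$&$a$&$z^4(abca)^{-1}$&$z^{-3}abc$&$t^3=u^4=1,\ b=tst^{-1},\ c=t^{-1}st$\\
$G_{13}$&$b$&$z^{-2}cab$&$z^3(bcab)^{-1}$&$t^3=1,\ a=u^2,\ c=usu^{-1}$\\
$G_{14}$&$a$&$b$&$z(ab)^{-1}$&$u^4=1$\\
$G_{15}$&$b$&$c$&$z(bc)^{-1}$&$a=u^2$\\ \hline
\end{tabular}
\end{table}

The last column follows directly from Table~\ref{t1}. For $G_{12}$, the element $\delta=abca$ satisfies $a\delta=\delta b$, $b\delta=\delta c$, $c\delta=\delta a$ and $\delta^3=z_W$. For $G_{13}$, the element $\beta=cab$ satisfies $b\beta=\beta c$ and $ab\beta=\beta ca$, whence $z_W=a(b\beta)^2=\beta^3$. In every case, the table shows that $(s,t,u)$ is an $m$-triple in $\Lambda_W$.

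\begin{thm}\label{free}
For $W=G_4,\dots,G_{15}$, the algebra $H_W$ is a free $R$-module of rank $|W|$, with a basis consisting of braids.
\end{thm}

\begin{proof}
By Proposition~\ref{ball}, $\Lambda_W$ is spanned by $n^2=d|W|$ elements, each of which is a power of $z$ times a braid. Some component $z^jH_W$ contains at most $|W|$ of them, and it is spanned by those. Multiply by $z^{-j}$ and apply Proposition~\ref{span}.
\end{proof}

\subsection{Finding the basis}
Let $\sA,\sB,\sC$ be the subalgebras generated by $a,b,c$. We put
\[
U_W=\sum_{k=0}^{n/d-1}z_W^kV_W,
\]
where $V_W$ is given below. A set of words in braces stands for its $R$-span.

\smallskip\noindent\textbf{The tetrahedral family.}
\begin{align*}
V_{G_4}&=\sA+\sA b^{-1}\sA,& V_{G_5}&=\sA\sB+b^{-1}a\sB,\\
V_{G_6}&=\sB+\sB a\sB,& V_{G_7}&=\sC\sB+bc^{-1}\sB.
\end{align*}
\textbf{The octahedral family.}
\begin{align*}
V_{G_8}&=\sA+\sA b\sA+\sA b^2,\\
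V_{G_9}&=\sB+\sB a\sB+z_W^{-1}\sB ab^2a,\\
V_{G_{10}}&=\sB\sA+\sB\{ab^{-1},a^{-1}b,a^{-1}ba^{-1}\},\\
V_{G_{11}}&=\sC\sB+\sC bc^{-1}\sB,\\
V_{G_{12}}&=\{1,a,c,ac,ba,bc,ca,aca,abc,bac,bca,cba\}\sB,\\
V_{G_{13}}&=\{1,a,c,ac,ba,bc,ca,aba,abc,bac,bca,cba\}\sB,\\
V_{G_{14}}&=\sA\{1,ba,b^{-1}a,bab^{-1}a\}\sB,\\
V_{G_{15}}&=\sC\{1,a,b,ab,ba,aba,bab,baba\}.
\end{align*}
Spanning each subalgebra by consecutive powers, we obtain $|W|$ braids that span $U_W$.

\begin{thm}\label{main}
For $W=G_4,\dots,G_{15}$ we have $H_W=U_W$. Hence these $|W|$ braids form a basis of $H_W$.
\end{thm}

For $W\ne G_9$ these are the modules of \cite{chavli}. For $G_9$, the last summand given there is $\sB ab^{-2}a$, and the change is necessary.

\begin{prop}\label{false}
For $W=G_9$, the module $\sum_{k=0}^7z_W^k(\sB+\sB a\sB+\sB ab^{-2}a)$ is not equal to $H_W$.
\end{prop}

The argument for $G_9$ in \cite[Appendix B]{chavli} uses, in its case $k=0$, that $1,b,b^{-2},b^3$ span $\sB$. This fails under a specialization in which $b^5=1$. Theorem~\ref{main} and Proposition~\ref{false} are proved in the appendix.

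\appendix
\section{The proof of the equalities $H_W=U_W$}

\subsection{Two consequences of the identities}
Let $(s,t,u)$ be an $m$-triple in $\Lambda$. Put $q=s^{-1}u^{-2}$ and
\[
I=\sU\sT,\qquad J=K\sT,\qquad P=\sU su\sT,\qquad Q=\sU q\sT .
\]
The mirror fixes $I$ and $J$, and exchanges $P$ and $Q$. From $s=zu^{-1}t^{-1}$ and $s^{-1}u^{-1}=z^{-1}t$ we get
\[
\sU s\sT=I[1],\qquad \sU s^{-1}u^{-1}\sT=I[-1],\qquad J=I[-1,1]+P+Q,\qquad K\sS\subset J[0,1].
\]
Inverting the last letter on the right of \eqref{usu}, we find
\begin{equation}\label{PQ}
usu\sim z^4qt^{-1}\pmod{I[1,3]}.
\end{equation}
Thus $P[k]$ and $Q[k+4]$ agree modulo $I[k+1,k+3]$.

\begin{prop}\label{J}
We have $\Lambda=J[1,n-2]$.
\end{prop}

\begin{proof}
Let $N=J[1,n-2]$. Since $1=zs^{-1}u^{-1}t^{-1}$, we have $K\subset L[1]\sT$. If $m=3$, then Lemma~\ref{incl} gives $K\subset N$. By symmetry $K[11]\subset N$, and Proposition~\ref{ball} applies.

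Let $m=4$. The module $KP$ is generated by the $\sS u^isu$ with $-1\le i\le2$. By \eqref{one}, \eqref{e} and $\bar e\in J[0,1]$,
\begin{equation}\label{KP}
KP\subset J[-3,7].
\end{equation}
With the mirror image of this, $L\sT=KJ\subset J[-7,7]$. So $L[8,15]\subset N$, and then $L[4,19]\subset N$ by \eqref{Le} and symmetry. Now \eqref{up} gives $L[1]\subset N$, hence $K\subset N$. By symmetry $K[23]\subset N$, and Proposition~\ref{ball} applies.
\end{proof}

The next lemma trades a term at one end of an interval for a term at the other end. We call $u$ \emph{even} if its quartic equation is a quadratic equation in $u^2$.

\begin{lem}\label{exch}
Let $m=4$, let $x=s^{-1}u^{-1}su$, and let $x'$ be its mirror image. Then
\begin{align}
usu^2&\sim z^3x&&\pmod{I[1,4]+P[2]},\label{xa}\\
z^3x&\sim z^{17}u^{-2}x't^{-2}&&\pmod{J[4,16]},\label{xb}\\
q&\sim z^{20}u^{-3}su\,t^{-2}&&\pmod{J[4,16]+I[-1,21]}.\label{xc}
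\end{align}
If $u$ is even, then $I[-1,21]$ may be replaced by $I[0,20]$.
\end{lem}

\begin{proof}
For \eqref{xa}, multiply \eqref{usu} by $u$ and invert the second letter $s$. By \eqref{PQ},
\[
z^3x=z^3q\,(usu)\sim z^7\bar eu^{-2}t^{-1}\pmod{J[4,6]}.
\]
The mirror image of this gives $z^{17}x'\sim z^{13}ueut\pmod{J[14,16]}$. So \eqref{xb} follows from the chain
\[
z^7\bar eu^{-2}\sim z^7\bar eu^2\sim z^7eu^2\sim z^{13}u^{-1}\bar eu\sim z^{13}u^{-1}eu\pmod{J[4,16]}.
\]
Its first step uses $\bar eu^{-1}\in J[-1]$, $\bar e\in J[0,1]$ and $\bar eu\in J[-3,7]$, the last by \eqref{KP}. The other steps use \eqref{e} and $\bar e\sim e\pmod{K[-3,3]}$.

Combining \eqref{xa}, \eqref{xb} and the mirror image of \eqref{xa}, we get $su^2\sim z^{20}u^{-3}s^{-1}u^{-3}t^{-2}$ modulo $J[4,16]+I[1,19]$. This module contains $P[0,2]$ and $Q[18,20]$, by \eqref{PQ}. It remains to note that
\[
su^2\sim q\pmod{I[-1,1]+P},\qquad s^{-1}u^{-3}\sim su\pmod{I[-1,1]+Q}.
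\]
If $u$ is even, these hold modulo $I[0,1]$ and $I[-1,0]$ respectively.
\end{proof}

Below, $(s,t,u)$ is the triple of Table~\ref{t2}, and $H_W$ is the component of degree $0$ of $\Lambda_W$. We also use the anti-automorphism $\iota$ of $H_W$ that inverts all braids and all parameters. It preserves $\sA$, $\sB$ and $\sC$.

\subsection{The tetrahedral family}

\subsubsection{The cases of $G_4$ and $G_6$}
For $G_6$, the part of degree $0$ of $K[0,11]$ is $U_W$. For $G_4$, the part of degree $0$ of $K[-3,8]$ is $U_W$, because $z^{-3}s=a^{-1}b^{-1}a^{-1}$. We conclude by Proposition~\ref{ball}.

\subsubsection{The cases of $G_5$ and $G_7$}
For any $3$-triple, let
\[
N=\sum_{k=0}^{11}z^k(\sU\sT+tu^{-1}\sT)=I[0,11]+(q\sT)[1,12].
\]
Here $su\sim q\pmod{I[-1,1]}$. Hence $J=I[-1,1]+Q$, and \eqref{PQ} gives $uq\sim z^4qt^{-1}\pmod{I[-1,3]}$. For $1\le k\le4$, the modules $z^{k+4j}q\sT$ with $j=0,1,2$ therefore agree with $z^ku^jq\sT$ modulo $I[0,11]$. So $N$ contains $Q[1,4]$, and hence $Q[1,12]$. By Proposition~\ref{J}, $N=\Lambda$. This settles $G_7$.

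For $G_5$, apply the mirror image of this result to the triple $(z(ba)^{-1},b,a)$, multiply by $z^{11}$, and take the part of degree $0$.

\subsection{The octahedral family}

\subsubsection{The cases of $G_8$ and $G_9$}\label{s89}
We first fix notation for $G_8$, $G_9$ and $G_{13}$, where $t^3=1$. Put $y=z^3$, $X\lv{k}=y^kX$ and $X\lv{i,j}=\sum_{k=i}^jy^kX$. The proof of Lemma~\ref{ids} gives
\begin{equation}\label{y}
sus=yu^{-1}s^{-1}u^{-1},\qquad usu=ys^{-1}u^{-1}s^{-1},\qquad ueu\sim y^2\bar e\pmod{y\sU}.
\end{equation}
The degrees of $s$ and $u$ are multiples of $3$, and so is $d$. In relations between words in $s,u,y$ we may therefore discard all $K[k]$ and $L[k]$ with $3\nmid k$. In particular, Proposition~\ref{ball} gives, for every $j$,
\begin{equation}\label{bally}
H_W\subset K\lv{j,j+7}+L\lv{j+3,j+4}.
\end{equation}

Let $N=K\lv{0,7}+(\sU e)\lv{-1,6}$. By \eqref{y}, $eu\sim y^2u^{-1}e\pmod{K\lv{1,3}}$. So $y^k\sU eu$ and $y^{k+2}\sU e$ agree modulo $K\lv{0,7}$, for $-1\le k\le4$. Consequently, for $k=3,4$, the module $N$ contains $y^k\sU eu^j$ for four consecutive values of $j$. By \eqref{Le} and \eqref{bally}, $H_W\subset N$. For $G_9$ we have $N=U_W$. For $G_8$ we have $ys=aba$ and $e=b^2$, so the part of degree $0$ of $N$ is $U_W$.

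\begin{proof}[Proof of Proposition~\ref{false}]
Specialize $R\to\mathbb C$ so that $s^2=1$ and $u^4+u^3+u^2+u+1=0$. By Theorem~\ref{free}, the specialized algebra has dimension $192$. The module $N=K\lv{0,7}+(\sU\bar e)\lv{1,7}$ has dimension at most $188$, and the image of the module in the statement is $N+\sU\bar e$. Since $u^{-2}=u^3$, it suffices to prove that $su^3s\in N$.

As $s^2=t^3=1$, the congruences of Lemma~\ref{ids} are equalities. The module $X=K\sS$ lies in $K\lv{-1,1}+\sU\bar e$, so $Xu^{-1}\subset K\lv{-1,1}+y^{-2}X$. Hence $y^2X$, $y^4Xu^{-1}$ and $y^6Xu^{-2}$ lie in $N$.

Put $w_{i,j}=y^3su^isu^jsu^{-1}$. The mirror image of \eqref{f} reads $su^3s=u^{-1}w_{-2,-2}$. Expanding first one factor $u^{-2}$ and then the other in terms of $u^{-1},1,u,u^2$, we see that $w_{-2,-2}$ is a linear combination of
\begin{gather*}
w_{-1,-2}=yu^2s,\qquad w_{0,-2}=y^3u^{-2}su^{-1},\qquad w_{1,-2}=y^4u^{-1}su^{-3}su^{-1},\\
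w_{2,-1}=y^2su^3s,\qquad w_{2,0}=y^3su,\qquad w_{2,1}=y^5u^{-1}su^{-3},\qquad w_{2,2}=y^6u^{-1}su^{-3}su^{-2}.
\end{gather*}
All seven lie in $N$, which is a left $\sU$-module.
\end{proof}

\subsubsection{The case of $G_{10}$}
Let $N=U_W\oplus zH_W$. It contains $I[-1,23]$, and also $P[k]$ and $Q[k]$ for all even $k$. Since $ab^{-1}=zq$ and $a^{-1}b=z^{-1}usu$, for odd $k$ it contains
\[
z^k\sU q\quad(1\le k\le23),\qquad z^k\sU su\ \text{ and }\ z^k\sU sut^{-1}\quad(-1\le k\le21).
\]
By \eqref{PQ}, it contains $z^k\sU qt^{-1}$ and $z^k\sU qt^{-2}$ for $3\le k\le23$. Hence it contains $Q[2,23]$, and then $J[2,20]$. Now \eqref{xc} multiplied by $z$ gives $z^{21}\sU sut^{-2}\subset N$. So $P[21]\subset N$, and then $Q[1]\subset N$, again by \eqref{xc}. Thus $N\supset J[1,22]=\Lambda_W$.

\subsubsection{The case of $G_{11}$}
Here $U_W=I[0,23]+Q[1,24]$. It contains $P[1,20]$ by \eqref{PQ}, and then $P[21,22]$ by \eqref{xc}. Thus $U_W\supset J[1,22]=H_W$.

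\subsubsection{The cases of $G_{12}$ and $G_{14}$}
In both cases $u^4=1$. We claim that $\Lambda_W$ equals
\[
N=\sum_{j=0}^5z^{4j}\,\sU\sS\{1,ts,t^{-1}s,tst^{-1}s\}\sT .
\]
The summand with $j=0$ contains $1$, $s$ and
\begin{gather*}
t^{-1}s^{-1}=z^{-1}u,\qquad sts=zu^{-1}s,\qquad ts=z^2qt^{-1},\\
st^{-1}s^{-1}=z^{-1}su,\qquad stst^{-1}s^{-1}=u^{-1}su,\qquad tst^{-1}s^{-1}=x .
\end{gather*}
So $N$ contains $I[-1,22]$, together with $Q[k+2]$, $P[k-1]$, $P[k]$ and $z^kx$ for $k=0,4,\dots,20$. As $su^2\sim q\pmod I$, \eqref{xa} shows that it contains $Q[k-3]$ for $k=4,8,\dots,20$. By \eqref{PQ} it then contains $Q[1,20]$, $P[0,16]$ and $P[18,20]$.

Now \eqref{xb} gives $z^{14}x'\in N$. Since $s^{-1}u^{-3}\sim su\pmod I$, the mirror image of \eqref{xa} gives $P[17]\subset N$, and hence $Q[21]\subset N$. Finally, \eqref{xc} gives $Q[0]\subset N$ and $P[21]\subset N$. So $N\supset J[0,21]=\Lambda_W$, as claimed.

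For $G_{14}$, the part of degree $0$ of $N$ is $U_W$.

For $G_{12}$, this part is $\sum_{k=0}^5\sA\{1,b,c,ba\}\delta^k$, where $\delta=abca=z^4t^{-1}$. Apply $\iota$, conjugate by $\delta$, and multiply on the left by $\delta^4$. We obtain
\[
H_W=\sum_{k=-1}^4\delta^kY,\qquad Y=\{1,a,c,bc\}\sB=\{1,a^{-1},c^{-1},b^{-1}c^{-1}\}\sB .
\]
Since $\delta^3=z_W$ and $Y\subset V_W$, it remains to check that $\delta^{\pm1}Y\subset V_W$. Deleting letters from a word in the list defining $V_W$ gives an element of $V_W$, so the letters of these words may be inverted freely. The check is then immediate:
\begin{align*}
\delta\,\{1,a^{-1},c^{-1},b^{-1}c^{-1}\}&=\{bcab,\ abc,\ cab,\ a^{-1}cab\},\\
\delta^{-1}\{1,a,c,bc\}&=\{b^{-1}a^{-1}c^{-1}b^{-1},\ a^{-1}c^{-1}b^{-1},\ c^{-1}b^{-1}a^{-1},\ b^{-1}a^{-1}\}.
\end{align*}

\subsubsection{The case of $G_{13}$}
We keep the notation of \S\ref{s89}. Here $z_W=y^2$ and $u$ is even. Let $N$ be the sum of $U_W$ and all components of nonzero degree. It is a right $\sS$-module. Put
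\[
D=\sU\sS,\qquad E=\sU su\sS,\qquad F=\sU q\sS .
\]
By \eqref{y}, $K\sS=D+E\lv{-1,0}+F$.

\emph{Step 1.} As for $G_{12}$, letters may be inverted in the words defining $V_W$. So $V_W$ contains $\sA$ and
\begin{gather*}
\sA b^{-1}a^{-1}=\sA q,\qquad \sA bc=y\sA u^{-1}q,\qquad \sA c^{-1}b^{-1}=y^{-1}\sA su,\\
b^{-1}a^{-1}c^{-1}=y^{-1}us,\qquad bca=yu^{-1}s^{-1},\qquad ca=usu,\qquad c^{-1}b^{-1}a^{-1}=y^{-1}u^2su^{-1}.
\end{gather*}
Inverting $s$ in the last word and multiplying by $s^{-1}$ shows that $y^{-2}u^3su\in V_W$. Therefore $N$ contains
\[
D\lv{0,6},\qquad E\lv{-1,5},\qquad F\lv{0,7},\qquad y^{-1}u,\qquad y^7u^{-1},\qquad y^6usu .
\]
In particular, it contains $K\lv{0,5}+y^6\sU$ and $(\sU\bar e)\lv{0,7}$. As $u$ is even, $\bar eu\sim y^2u^{-1}\bar e\pmod{K+y\sU}$. Arguing as in \S\ref{s89}, we get $(\sU\bar e\sU)\lv{0,7}\subset N$. Hence $L\lv{1,4}\subset N$.

\emph{Step 2.} Congruence \eqref{master} reads
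\begin{equation}\label{my}
su^3s\sim y^6u^{-2}s^{-1}u^{-3}s^{-1}u^{-2}\pmod{K\lv{1,5}+L\lv{2,4}}.
\end{equation}
Multiply it by $u$ on the left and by $u^2$ on the right. Since $u^3\in Ru+Ru^{-1}$, the left side now lies in $K\lv{1}+R\,cba\subset N$. So $y^6u^{-1}s^{-1}u^{-3}\in N$. Modulo $E\lv{5}+D\lv{6}$, this element is a unit multiple of $y^6u^{-1}su$. Hence $E\lv{6}\subset N$, and so $N$ contains $\Gamma=K\lv{0,6}+L\lv{1,5}$.

\emph{Step 3.} By \eqref{y} and \eqref{my}, $y^{-1}e$ and $y^{-1}su^3s$ lie in $\Gamma$. So $y^{-1}\sU su^2$ and $y^{-1}\sU su^3$ lie in $\Gamma\sS\subset N$. Moreover, modulo $\Gamma$,
\[
su^3s\sim s^{-1}u^{-1}s^{-1}=y^{-1}usu,\qquad y^6s^{-1}u^{-3}s^{-1}\sim y^6sus=y^7u^{-1}s^{-1}u^{-1}.
\]
Substituting in \eqref{my}, and multiplying by $u^2$ on the left and $u^3$ on the right, we get $y^{-1}u^3su^4\sim y^7u^{-1}s^{-1}\pmod\Gamma$. The right side is in $N$, and $u^4\sim1\pmod{Ru^2}$, so $y^{-1}u^3s\in N$. Hence $D\lv{-1}\subset N$.

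Thus $N$ contains $y^{-1}\sU\{1,s,su,su^2,su^3\}=K\lv{-1}$. By \eqref{bally} with $j=-1$, we conclude that $H_W=U_W$.

\subsubsection{The case of $G_{15}$}
Here $V_W=\sC\sB\sA\sB\sA$. After applying $\iota$ and multiplying by $z_W^{11}$, we have to prove that $H_W=\sum_{k=0}^{11}z^{2k}\sA\sS\sA\sS\sT$. Since $\sU=\sA+u\sA$, this sum is the part of degree $0$ of
\[
N=\sum_{k=0}^{11}z^{2k}\,\sU\sS\sA\sS\sT .
\]
The summand with $k=0$ contains $1$, $s$, $q$ and $su^2s=zsut^{-1}$. So $N$ contains $I[0,23]$, as well as $Q[k]$ and $P[k+1]$ for $k=0,2,\dots,22$. By \eqref{PQ}, it contains $Q[4,23]$ and $P[0,19]$, hence $J[4,19]$. As $u$ is even, \eqref{xc} shows that for $0\le k\le3$ it contains $Q[k]$ if and only if it contains $P[k+20]$. For each such $k$ it contains one of the two, and so both. Thus $N\supset J[1,22]=\Lambda_W$.

This completes the proof of Theorem~\ref{main}.\qed

\end{document}
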